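# Two-Photon Backgrounds at Linear $e^+e^-$ Colliders in the Deep Quantum Regime

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the hadronic two-photon background at linear colliders with large beamstrahlung parameter $\Upsilon$, where beamstrahlung photons convert into pairs which radiate again. We keep the usual picture of collinear particles in a constant mean field, but use the complete lowest-order rates and sum all generations of the shower. For $\Upsilon\to\infty$ we solve the shower equations exactly, for any bunch length, and we bound the corrections at finite $\Upsilon$. The soft photon spectrum behaves like $x^{-5/3}$, with a coefficient that we determine. If $\Upsilon$ grows faster than $\sqrt s$ and the nominal number of beamstrahlung photons is held fixed, the cross section for central hadronic events rises like $s^{2/3}$, even for constant $\sigma_{\gamma\gamma}$. In this limit the underlying event is insensitive to the unitarization of the minijet cross section, provided $\sigma_{\gamma\gamma}$ grows with a power of $W_{\gamma\gamma}$ below $1/3$. The background then eventually exceeds that of an ideal $\gamma\gamma$ collider.

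## 1. Introduction

Linear $e^+e^-$ colliders are now being studied for energies of 10 TeV and beyond [1]. The dense bunches they require emit intense beamstrahlung, and collisions between these photons produce hadrons in the same bunch crossing as the annihilation events one wants to study.

This background was identified by Drees and Godbole [2]. They folded the $\gamma\gamma$ cross section with Chen's approximate photon spectrum [3], which applies for $\Upsilon\lesssim5$. From examples up to $\sqrt s=2$ TeV they concluded that the rate depends strongly on the design, climbs rapidly with energy, and is higher still at a $\gamma\gamma$ collider. They also gave a qualitative argument that the high-energy behaviour of $\sigma_{\gamma\gamma}$ matters little for the underlying event. Later work improved the hadronic input [4,5], and the photon flux of a given design is today obtained by simulation [6].

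Multi-TeV designs have $\Upsilon\sim10^2$–$10^4$. The most advanced analytical treatment of this regime that we know is by He, Formenti, Gessner and Peskin [7]. They showed that the spectra then depend only on the nominal number $N_\gamma$ of photons per electron, and that $N_\gamma$ stays constant if the energy is raised with the other beam parameters fixed. They simplify the emission rate at the 30% level, describe the solution by formulae with fitted parameters, and leave coherent pair creation [8] for future work. Their photon spectrum behaves like $x^{-2/3}\ln(1/x)$ at small energy fraction $x$. It is integrable, so it gives a hadronic cross section that grows no faster than $\sigma_{\gamma\gamma}$.

Here we show that pair creation changes this growth by a power of $s$. Let $W$ and $Y$ be the mass and rapidity of the $\gamma\gamma$ system. Our main result is the asymptotic law

$$
\frac{d\sigma}{dW^2\,dY}\simeq\left[\frac{\kappa_\gamma D(N)}{N}\right]^2 s^{2/3}\,\frac{\sigma_{\gamma\gamma}(W)}{W^{10/3}},\qquad \kappa_\gamma=2.40, \tag{1}
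$$

which is stated precisely in sec. 4. Here $N\simeq N_\gamma$. The constant $\kappa_\gamma$ is found in closed form, and the function $D(N)$, which rises from 0 to 1, as a convergent series. We also obtain the whole photon spectrum at $\Upsilon=\infty$, with none of the three approximations just listed.

Showers in strong magnetic fields have been studied in other contexts. Akhiezer, Merenkov and Rekalo [9] derived their Mellin-transformed equations and treated them in an adiabatic approximation. Anguelov and Vankov [10] found by simulation that this approximation is inadequate. They also observed that the shower has a finite depth, and that its peak multiplicity scales roughly with the power $2/3$ of the primary energy. The exponent derived below was therefore seen numerically in their work. Pouyez et al. [11] give solutions for very short and very long times. We need the solution at arbitrary depth, which to our knowledge has not been given.

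Our tools are borrowed. Reconstructing a shower from its depth moments is classical [12]. The tagged particle, the moments of its lifetime and the loss of mass to arbitrarily small fragments come from the theory of self-similar fragmentation [13,14]. Spectra with constant energy flux are familiar from jet quenching [15].

The plan of the paper is as follows. Sec. 2 defines the model. In sec. 3 we solve it for $\Upsilon=\infty$ (3a, 3b), bound the corrections (3c) and derive the soft photon spectrum (3d). Hadronic events are treated in sec. 4. Sec. 5 collects the results and their limitations.

## 2. Formalism and shower equations

As in refs. [3,7], all particles move parallel to the beam through a constant transverse field, over a distance $\sqrt3\sigma_z$. The field is not altered by the secondaries. The label $e$ denotes electrons and positrons together, and $x$ is the energy in units of $E=\sqrt s/2$.

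We measure the depth $\tau$ in units of the mean free path of a beam electron at large $\Upsilon$, whose inverse is $14\,\Gamma(2/3)\,3^{-7/3}\alpha m_e^2\Upsilon^{2/3}/E$. The full depth of the collision is then

$$
N=2.53\,\alpha m_e^2\sigma_z\Upsilon^{2/3}/E . \tag{2}
$$

This agrees to about 1% with the large-$\Upsilon$ limit of $N_\gamma$ in ref. [2].

A particle of type $i$ splits at the rate $x^{-1/3}k_i(\xi;\chi)\,d\xi$, where $\chi=x\Upsilon$. Here $\xi=1-\bar\xi$ is the energy share of the photon in $e\to e\gamma$, or of the electron in $\gamma\to e^+e^-$. The standard spin-averaged constant-field rates (see, e.g., eq. (1) of ref. [10]) can be written as

$$
\begin{aligned}
k_e&=\frac{(1+\bar\xi^2)\,G(z_e)-\bar\xi\,H(z_e)}{\nu\,\xi^{2/3}\bar\xi^{1/3}}, & z_e&=\frac{a\xi}{\bar\xi},\\
k_\gamma&=\frac{(\xi^2+\bar\xi^2)\,G(z_\gamma)+\xi\bar\xi\,H(z_\gamma)}{\nu\,(\xi\bar\xi)^{1/3}}, & z_\gamma&=\frac{a}{\xi\bar\xi},
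\end{aligned} \tag{3}
$$

with $a=2/(3\chi)$, $\nu=28\pi/(9\sqrt3)$ and

$$
G(z)=\frac{z^{2/3}}{c_0}K_{2/3}(z),\qquad H(z)=\frac{z^{2/3}}{c_0}\int_z^\infty K_{1/3}(u)\,du,\qquad c_0=\frac{\Gamma(2/3)}{2^{1/3}} . \tag{4}
$$

Let $F_i(x,\tau)$ be the mean number densities produced by one beam electron, with $F_e(x,0)=\delta(1-x)$ and $F_\gamma(x,0)=0$. For bounded test functions $h_i$ that vanish near $x=0$, the shower equations read

$$
\begin{aligned}
\frac{d}{d\tau}\sum_i\int dx\,F_ih_i=\int\frac{dx\,d\xi}{x^{1/3}}\Big\{&F_ek_e\left[h_\gamma(\xi x)+h_e(\bar\xi x)-h_e(x)\right]\\
+\,&F_\gamma k_\gamma\left[h_e(\xi x)+h_e(\bar\xi x)-h_\gamma(x)\right]\Big\}.
\end{aligned} \tag{5}
$$

The solution is unique, because energies only decrease and the rates are bounded on every interval $x\ge x_0>0$.

Each slice of one bunch meets each slice of the other, so the depths of two colliding particles are independent and uniform on $[0,N]$. Hence

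$$
d\sigma=f_\gamma(x_1)f_\gamma(x_2)\,\sigma_{\gamma\gamma}(W)\,dx_1dx_2,\qquad f_i(x)=\frac1N\int_0^N F_i(x,\tau)\,d\tau, \tag{6}
$$

where $x_{1,2}=We^{\pm Y}/\sqrt s$. The mean number of events per crossing is $\hat{\cal L}\sigma$, with $\hat{\cal L}$ the luminosity per crossing.

We shall follow a single "tagged" particle through the shower. At each splitting the tag passes to one of the daughters, with probability equal to that daughter's energy share. Denote its energy by $X_\tau$ and its type by $J_\tau$. Inserting $h_i=xg_i$ turns eq. (5) into the evolution equation of this Markov process, so that

$$
xF_i(x,\tau)\,dx=\Pr(X_\tau\in dx,\ J_\tau=i). \tag{7}
$$

Below, $\langle\cdots\rangle_i$ is the average for a tag which starts at $X=1$ with type $i$. If the index is omitted, the type is $e$. The letter $C$ denotes constants independent of $x$, $N$, $\Upsilon$ and $s$.

## 3. The photon spectrum

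### 3a. Exact solution for $\Upsilon=\infty$

For $\Upsilon=\infty$ we have $G=1$ and $H=0$. The total rates are $r_ix^{-1/3}$, where

$$
r_e=1,\qquad r_\gamma=\frac2\nu B(\tfrac83,\tfrac23)=0.2599, \tag{8}
$$

and $B$ is Euler's Beta function. A shower started at energy $x$ is a copy of one started at energy 1, with all depths multiplied by $x^{1/3}$.

Let $P_{ji}(n)$ be the integral of $k_i$ times the sum of the $n$-th powers of the energy shares of the daughters of type $j$. Then $P_{\gamma\gamma}=0$ and

$$
\begin{aligned}
\nu P_{ee}(n)&=B(\tfrac13,n+\tfrac23)+B(\tfrac13,n+\tfrac83),\\
\nu P_{\gamma e}(n)&=B(n+\tfrac13,\tfrac23)+B(n+\tfrac13,\tfrac83),\\
\nu P_{e\gamma}(n)&=2B(n+\tfrac83,\tfrac23)+2B(n+\tfrac23,\tfrac83).
\end{aligned} \tag{9}
$$

Put $r={\rm diag}(r_e,r_\gamma)$ and $A(n)=P(n)r^{-1}$. If $(X_{(m)},J_{(m)})$ is the state of the tag after $m$ splittings, then

$$
\big\langle X_{(m)}^{\,n-1}\,\mathbf 1_{J_{(m)}=j}\big\rangle_i=[A(n)^m]_{ji}.
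$$

The columns of $A(1)$ sum to one, by energy conservation. For ${\rm Re}\,n>1$ the sums of the absolute values are smaller than one, and therefore

$$
R(n)\equiv[r-P(n)]^{-1}=r^{-1}\sum_{m\ge0}A(n)^m . \tag{10}
$$

The tag remains in a state $(x,j)$ over a mean depth $x^{1/3}/r_j$. The total depth $T$ taken by all its splittings thus has the finite mean $\sum_jR_{ji}(4/3)$. The energy of the tag tends to zero as $\tau\to T$, so we call $T$ the stopping depth.

We want the Mellin moments of the densities. By eq. (7) these are the entries of

$$
M_{ji}(n,\tau)=\big\langle X_\tau^{\,n-1}\,\mathbf 1_{J_\tau=j,\ \tau<T}\big\rangle_i .
$$

For ${\rm Re}\,n>2/3$ their depth moments are

$$
\int_0^\infty\frac{\tau^k}{k!}M(n,\tau)\,d\tau=\Pi_k(n)\equiv R(n+\tfrac13)\,R(n+\tfrac23)\cdots R(n+\tfrac{k+1}3). \tag{11}
$$

For $k=0$ this follows from eq. (10) by summing over the successive states of the tag. For $k\ge1$, write $\tau^k/k!=\int_0^\tau dt\;t^{k-1}/(k-1)!$ and restart the process at depth $t$. If the state there is $(x,l)$, the remaining integral over $\tau$ gives $x^{n-2/3}R_{jl}(n+\frac13)$. This yields $\Pi_k(n)=R(n+\frac13)\Pi_{k-1}(n+\frac13)$, and hence eq. (11).

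To invert eq. (11) we need a decay estimate. Since $|M_{ji}(n,\tau)|\le M_{ji}({\rm Re}\,n,\tau)$, we may take $n$ real. As $n\to\infty$ we have $R(n)\to r^{-1}$, whose norm $1/r_\gamma$ is less than 4. Thus

$$
\int_0^\infty e^{\tau/4}M(n,\tau)\,d\tau=\sum_k4^{-k}\,\Pi_k(n)<\infty. \tag{12}
$$

Separating off the first splitting gives

$$
M_{ji}(n,\tau)=\delta_{ji}e^{-r_i\tau}+\int_0^\tau dt\;r_ie^{-r_it}\Big\langle X_{(1)}^{\,n-1}\,M_{jJ_{(1)}}\big(n,(\tau-t)X_{(1)}^{-1/3}\big)\Big\rangle_i .
$$

We substitute $u=(\tau-t)X_{(1)}^{-1/3}$ and use $r_iX_{(1)}^{n-2/3}\le1$ and $e^{\tau/4-r_it}\le e^{u/4}$. The result is

$$
e^{\tau/4}M_{ji}(n,\tau)\le1+\max_l\int_0^\infty e^{u/4}M_{jl}(n,u)\,du. \tag{13}
$$

Eqs. (12) and (13) imply $\int e^{\lambda\tau}|M_{ji}|^2d\tau<\infty$ for any $0<\lambda\le1/2$. The function $e^{\lambda\tau}M$ can therefore be expanded in the Laguerre polynomials $L_m(\lambda\tau)$, which are complete for the weight $e^{-\lambda\tau}$. The coefficients follow from eq. (11). Parseval's relation with the step function of $[0,N]$ then gives the **exact spectrum**

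$$
\int_0^1x^nf_i^\infty(x)\,dx=\frac1N\sum_{m=0}^\infty \ell_m(\lambda N)\sum_{k=0}^m\binom mk(-\lambda)^k\,[\Pi_k(n)]_{ie}. \tag{14}
$$

The superscript indicates $\Upsilon=\infty$, and with $L_{-1}=0$,

$$
\ell_m(y)=\int_0^ye^{-u}L_m(u)\,du=\delta_{m0}+e^{-y}\left[L_{m-1}(y)-L_m(y)\right].
$$

The sum over $m$ converges absolutely and uniformly in $N$, because the expansion coefficients are square summable and $\sum_m\ell_m^2\le1$. Eq. (14) holds for all ${\rm Re}\,n>2/3$ and determines $f_i^\infty$ by Mellin inversion. Each term is a finite combination of the Beta functions (9).

### 3b. The stopping depth

Define $D_i(N)=\Pr_i(T\le N)$ and $D=D_e$. By eq. (7), $D(N)$ is the fraction of the beam energy that has passed to arbitrarily small $x$ by the end of the collision. Eq. (11) at $n=1$ gives

$$
\langle T^k\rangle_i=k!\sum_j\left[R(\tfrac43)R(\tfrac53)\cdots R(1+\tfrac k3)\right]_{ji}. \tag{15}
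$$

One finds $\langle T\rangle_e=16.65$, with standard deviation $6.95$, and $\langle T\rangle_\gamma=18.71$.

For a beam electron, $T$ is the sum of an exponential variable of mean 1 and an independent remainder. Its density is therefore at most $e^{-\tau/4}\langle e^{T/4}\rangle$, and the average is finite by eq. (12). The Laguerre expansion applies again:

$$
D(N)=\sum_{m=0}^\infty\ell_m(\lambda N)\sum_{k=0}^m\binom mk\frac{(-\lambda)^k}{k!}\langle T^k\rangle. \tag{16}
$$

In particular $D$ is continuous, and $1-D(N)\le Ce^{-N/4}$.

It will be essential that $D(N)>0$ for every $N>0$. This follows from

$$
\lim_{N\to0}\frac{D(N)}{N^5}=\frac{3}{10\nu}\,\langle T^{-4}\rangle_\gamma , \tag{17}
$$

which we now prove. Let $q_{ji}(y)$ be the rate at which a tag of type $i$ and unit energy passes to type $j$ and energy $y$. Explicitly, $q_{\gamma e}=yk_e(y)$, $q_{ee}=yk_e(1-y)$ and $q_{e\gamma}=2yk_\gamma(y)$. Then

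$$
D_i(N)=\int_0^Ndu\;e^{-r_i(N-u)}\sum_j\int_0^1dy\;q_{ji}(y)\,D_j(uy^{-1/3}). \tag{18}
$$

At small $y$ we have $q_{\gamma e}\simeq(2/\nu)y^{1/3}$, while the other two rates are $O(y^{2/3})$.

If both $D_j(t)\le Ct^p$ with $0\le p<4$, eq. (18) gives the same bound with exponent $p+1$. Since $D_j\le1$, we can start from $p=0$, and we can also lower the exponent at any stage. The bound therefore holds for all $p<5$, and $\langle T^{-4}\rangle_\gamma$ is finite.

Now take $i=e$ and $4<p<5$. The term $j=e$ in eq. (18) is $O(N^{p+1})$, and so is the part $y>1/2$ of the term $j=\gamma$. In the remaining part put $y=(u/v)^3$. By dominated convergence the inner integral is asymptotic to

$$
\frac6\nu\,u^4\int_0^\infty\frac{dv}{v^5}\,D_\gamma(v)=\frac{3}{2\nu}\,u^4\,\langle T^{-4}\rangle_\gamma .
$$

Integration over $u$ gives eq. (17). The effect thus first appears at fifth order in the bunch length.

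### 3c. Corrections at finite $\Upsilon$

For all $\chi$ and both types,

$$
\int_0^1\big|k_i(\xi;\chi)-k_i(\xi;\infty)\big|\,d\xi\le1.6\,\chi^{-2/3}. \tag{19}
$$

To see this, note that $G(0)=1$, $G'=-z^{2/3}K_{1/3}/c_0$ and $\int_0^\infty K_{1/3}=\pi/\sqrt3$. With $c_1=\pi/(\sqrt3c_0)$ it follows that $1-G$ is positive and increasing, and that

$$
0\le H(z)\le c_1z^{2/3},\qquad\int_0^\infty z^{-5/3}\,[1-G(z)]\,dz=\tfrac32c_1 .
$$

The terms containing $H$ in eq. (3) thus contribute at most $c_1a^{2/3}/\nu$ each.

For the $G$ term in $k_e$ put $v=\xi/\bar\xi$. Its weight becomes $(\bar\xi+\bar\xi^3)v^{-2/3}dv\le v^{-5/3}dv$, so it contributes at most $\frac32c_1a^{2/3}/\nu$.

In $k_\gamma$ we use the symmetry about $\xi=1/2$ and the bound $\xi^2+\bar\xi^2\le1$. The function $w^{-1/3}[1-G(a/w)]$ decreases with $w=\xi\bar\xi$, and $w\ge\xi/2$ for $\xi\le1/2$. The $G$ term therefore contributes at most

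$$
\frac4\nu\int_0^\infty w^{-1/3}\,[1-G(a/w)]\,dw=\frac{6c_1a^{2/3}}{\nu}.
$$

Since $7c_1(2/3)^{2/3}/\nu=1.598$, eq. (19) follows.

We now run two tags together, one at finite $\Upsilon$ and one at $\Upsilon=\infty$. They make identical splittings at the smaller of the two differential rates, and the excess of either rate makes them separate. By eq. (19) the separation rate is at most $1.6\,\Upsilon^{-2/3}/X$.

For $\Upsilon=\infty$, the mean depth spent at $0<X\le y$ is at most $19y^{1/3}$, by scaling and eq. (15). For $X\ge x_0$ we have $1/X=1+\int_{x_0}^1y^{-2}\,\mathbf 1_{X\le y}\,dy$. Hence

$$
\Big\langle\int\frac{d\tau}{X_\tau}\,\mathbf 1_{X_\tau\ge x_0}\Big\rangle\le19+19\int_{x_0}^1y^{-5/3}dy\le28.5\,x_0^{-2/3},
$$

and consequently

$$
\Pr(\text{the tags separate while }X\ge x_0)\le46\,(x_0\Upsilon)^{-2/3}. \tag{20}
$$

The probability that this happens before depth $\tau$ is also at most $1.6\,\tau\,\Upsilon^{-2/3}/x_0$. Using eq. (7) and averaging over $\tau$, we obtain an error bound for the solution (14):

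$$
\sum_i\int_{x_0}^1x\,|f_i-f_i^\infty|\,dx\le\Upsilon^{-2/3}\min\left(\frac{1.6\,N}{x_0},\ \frac{92}{x_0^{2/3}}\right). \tag{21}
$$

### 3d. Soft photons

We next show that for $1/\Upsilon\ll x\ll1$

$$
f_i(x)\simeq\frac{\kappa_iD(N)}{N}\,x^{-5/3},\qquad\kappa_\gamma=\frac1{r_\gamma\mu}=2.40,\qquad\kappa_e=\frac{63}{16\mu}=2.46, \tag{22}
$$

where

$$
\mu=\frac{189}{32}\ln3-\frac{21\sqrt3\,\pi}{32}-\frac{14751}{11200}=1.6007. \tag{23}
$$

The precise statement is that for every continuous $\phi$ with compact support in $(0,\infty)$,

$$
Nx^{2/3}\int f_i(x')\,\phi(x'/x)\,dx'\ \longrightarrow\ \kappa_iD(N)\int_0^\infty y^{-5/3}\phi(y)\,dy \tag{24}
$$

as $x\to0$ and $x\Upsilon\to\infty$, **uniformly in $N$**.

We may assume that $\phi\ge0$, with support in $[1/L,L]$. Introduce a new clock $d\theta=X^{-1/3}d\tau$ and put $\psi(u)=e^{2u/3}\phi(e^{-u})$. By eq. (7), the left side of eq. (24) is the average of

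$$
Z_x(N)=\int_{\tau\le N}\psi\big(\ln(x/X)\big)\,\mathbf 1_{J=i}\;d\theta .
$$

The integral on the right side equals $\int\psi\,du$. The proof has four steps.

*(i) A uniform bound.* For $\Upsilon=\infty$, splittings which reduce $X$ by more than a factor $L^2$ occur at a positive rate in $\theta$ that depends only on the type. By eq. (19), this rate remains bounded below throughout the window $[x/L,Lx]$ once $x\Upsilon$ is large enough. One such splitting removes the tag from the window permanently.

The $\theta$-time spent in the window is therefore dominated by an exponential variable of fixed mean, so $\langle Z_x^2\rangle\le C$. Applying the same argument to the windows $[2^mx,2^{m+1}x]$ and summing over $m$, we find a constant $\chi_0$ such that

$$
N\int_x^1f_i(x')\,dx'\le Cx^{-2/3}\qquad\text{for }x\Upsilon\ge\chi_0 . \tag{25}
$$

*(ii) The case $\Upsilon=N=\infty$.* In the clock $\theta$ all rates are independent of $X$. The tag changes its type at the rates $w_\gamma=r_\gamma$ and $w_e=P_{\gamma e}(1)=16/63$. While it has type $j$, the variable $U=\ln(1/X)$ grows at the mean rate $S_j=-\sum_lP'_{lj}(1)$.

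Cut the history at the moments when the tag becomes a photon. The resulting cycles are independent and identically distributed. The increase of $U$ in one cycle has a density, and its mean is $\mu=S_e/w_e+S_\gamma/w_\gamma$. Differentiating eq. (9) gives

$$
\frac{S_e}{w_e}=\frac1{32}\left(189\ln3-\frac{31\pi}{\sqrt3}-\frac{225}2\right),\qquad\frac{S_\gamma}{w_\gamma}=\frac{1539}{700}-\frac\pi{\sqrt3},
$$

whose sum is eq. (23).

We use the key renewal theorem [16] in the following form. Let $U_m$ be an increasing random walk with non-lattice steps of mean $\mu$, and let $g$ be continuous with $\sum_{k\in\mathbb Z}\max_{[k,k+1]}|g|<\infty$. Then $\sum_m\langle g(U_m-t)\rangle\to\mu^{-1}\int g$ as $t\to\infty$.

Take for $U_m$ the values of $U$ at the beginnings of the cycles, put $t=\ln(1/x)$, and set

$$
g(u)=\Big\langle\int_{\rm cycle}\psi(u+\Delta U_\theta)\,\mathbf 1_{J=i}\,d\theta\Big\rangle ,
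$$

where $\Delta U_\theta$ is the increase since the cycle began. This function satisfies the conditions, because $\psi$ is continuous with compact support and a cycle has finite mean duration. Moreover $\int g=w_i^{-1}\int\psi$. The stretch before the first cycle contributes nothing in the limit, by dominated convergence. Hence $\langle Z_x(\infty)\rangle\to\kappa_i\int\psi$, for any initial type and energy.

*(iii) Finite $N$.* Let $T_\delta$ be the first depth at which $X\le\delta$. For $Lx<\delta$,

$$
Z_x(\infty)\,\mathbf 1_{T\le N}\ \le\ Z_x(N)\ \le\ Z_x(\infty)\,\mathbf 1_{T_\delta\le N}.
$$

Restart the process at $T_\delta$. By (i) and (ii), the average of the upper bound tends to $\Pr(T_\delta\le N)\,\kappa_i\int\psi$. By (i) and the Cauchy–Schwarz inequality, the averages of the two bounds differ by at most $C\Pr(T_\delta\le N<T)^{1/2}$.

As $\delta\to0$, $T_\delta$ increases to $T$. This proves eq. (24) for $\Upsilon=\infty$ and each $N$. The convergence is uniform, since both sides are monotonic in $N$ and the limit is continuous on $[0,\infty]$.

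*(iv) Finite $\Upsilon$.* The two tags of sec. 3c give the same $Z_x(N)$ unless they separate while $X\ge x/L$. By eq. (20), step (i) and the Cauchy–Schwarz inequality, the two averages differ by at most $C(x\Upsilon)^{-1/3}$, for all $N$. This completes the proof.

## 4. Hadronic reactions and the underlying event

We consider central hadronic systems, with $W\ge W_0$ and $|Y|\le Y_0$ for fixed positive $W_0$ and $Y_0$. Let $\Sigma(W,Y)\ge0$ be either $\sigma_{\gamma\gamma}$, or $\sigma_{\gamma\gamma}$ times the mean value per event of some observable. It may include the detector acceptance. We write $\sigma[\Sigma]$ for the integral of eq. (6) with $\Sigma$ in place of $\sigma_{\gamma\gamma}$. We assume only that $\Sigma$ is piecewise continuous and that

$$
\Sigma(W,Y)\le CW^b\qquad\text{with }0\le b<4/3. \tag{26}
$$

**For any sequence of colliders with $s\to\infty$, $\Upsilon/\sqrt s\to\infty$ and $N\ge N_0>0$,**

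$$
\sigma[\Sigma]=\left[\frac{\kappa_\gamma D(N)}{N}\right]^2s^{2/3}\left\{\int_{-Y_0}^{Y_0}dY\int_{W_0^2}^\infty\frac{dW^2}{W^{10/3}}\,\Sigma(W,Y)+o(1)\right\}. \tag{27}
$$

To prove this, put $x=W_0/\sqrt s$, so that $x\to0$ and $x\Upsilon\to\infty$. Since $D(N)\ge D(N_0)>0$, eq. (24) says that the measure $[N/D(N)]\,x^{5/3}f_\gamma(xy)\,dy$ converges weakly to $\kappa_\gamma y^{-5/3}dy$ on compact intervals in $(0,\infty)$. The product of two such measures converges as well. The region $W_0\le W\le W_1$, $|Y|\le Y_0$ is compact in the variables $y_{1,2}=x_{1,2}/x$. With $dx_1dx_2=dW^2dY/s$ we obtain eq. (27) restricted to $W\le W_1$.

In a shell $W'\le W\le2W'$, both photons have $x_{1,2}\ge W'e^{-Y_0}/\sqrt s$. By eqs. (25) and (26), the shell contributes at most $CN^{-2}s^{2/3}W'^{\,b-4/3}$. Summing over shells gives

$$
\sigma[\Sigma\,\mathbf 1_{W>W_1}]\le CN^{-2}s^{2/3}\,W_1^{\,b-4/3}. \tag{28}
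$$

Letting $W_1\to\infty$ proves eq. (27).

The exponent in eq. (26) is sharp. If $\Sigma$ grows at least like $W^{4/3}$, the integral up to $W_1$ diverges with $W_1$, and any bounded range of $W$ contributes a vanishing share of the total.

For a constant cross section $\sigma_0$, eq. (27) becomes

$$
\sigma\simeq17.3\;Y_0\,\sigma_0\left[\frac{D(N)}{N}\right]^2\left(\frac{\sqrt s}{W_0}\right)^{4/3}. \tag{29}
$$

The share of events above $W_1$ is $(W_0/W_1)^{4/3}$. With the cut $W_0=5$ GeV of ref. [2], fewer than 2% of the events have $W>100$ GeV.

Bremsstrahlung photons are easily added. Suppose that every lepton in the shower carries an equivalent photon flux $f^{\rm EPA}(z)\le C/z$, with a fixed cut on the virtuality. The test function for the leptons is then $\int dz\,f^{\rm EPA}(z)\phi(zy)$. It is bounded and continuous, it vanishes at small $y$, and its tail is controlled by eq. (25). The only change in eq. (27) is therefore

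$$
\kappa_\gamma\ \to\ \kappa_\gamma+\kappa_e\int_0^1z^{2/3}f^{\rm EPA}(z)\,dz .
$$

For the flux in eq. (3) of ref. [2] at $Q^2=1\ {\rm GeV}^2$, this raises 2.40 to 2.48.

Table 1 shows the consequences for three ways of raising the energy at fixed $\sigma_z$. Case A is the scaling of ref. [7], in which the bunch charge, normalized emittances and beta functions are fixed. Here $N$ is constant, and the number of events per crossing grows like $s^{7/6}$. Case B is the less favourable of the two extrapolations of ref. [2]. Here $N\to\infty$ and $D\to1$, so the whole coefficient in eq. (27) is known in closed form.

Case C, the other extrapolation of ref. [2], keeps the bunches unchanged. It lies outside the assumptions of eq. (27), but can be bounded directly. The quantity $\chi^{-1/3}\int k_i\,d\xi$ is bounded: for large $\chi$ by eq. (19), and for small $\chi$ because emission becomes classical and pair creation is exponentially small. All splitting rates are thus below $C\Upsilon^{1/3}$. A particle then has on average at most $\exp(C\Upsilon^{1/3}N)$ descendants, which in this case is a constant. The beam electron radiates with probability at most $N$. Hence $\int f_\gamma\,dx\le CN$, which gives the entry in the table.

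We now turn to the underlying event. Suppose that

$$
\sigma_{\gamma\gamma}(W)\le CW^{\epsilon}\qquad\text{with }0\le\epsilon<1/3. \tag{30}
$$

This includes every model in which $\sigma_{\gamma\gamma}$ grows like a power of $\ln W$. In any one event, the scalar sum $E_T$ of transverse momenta is at most $W$. The number of hadrons is at most $W/m_\pi$, and the number of minijets is at most $W/p_{T,\min}$. All three observables therefore satisfy eq. (26) with $b=1+\epsilon$, and their mean values per crossing obey eq. (27).

By eq. (28), collisions with $W>W_1$ supply at most a share $CW_1^{\epsilon-1/3}$ of these mean values. This holds however the cross section is unitarized, and however the minijets are distributed among events.

The statement extends to individual crossings. As in ref. [2], take the events in a crossing to be independent and their number to be Poisson distributed. Let ${\cal E}$ be their total $E_T$, and $\bar{\cal E}$ its mean. The part with $W\le W_1$ has variance at most $W_1\bar{\cal E}$, and the rest has mean at most $CW_1^{\epsilon-1/3}\bar{\cal E}$. For large $s$ this gives

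$$
\Big\langle\big|{\cal E}/\bar{\cal E}-1\big|\Big\rangle\le\big(W_1/\bar{\cal E}\big)^{1/2}+CW_1^{\epsilon-1/3}. \tag{31}
$$

In cases A and B we have $\bar{\cal E}\to\infty$. Taking first $s$ and then $W_1$ to infinity shows that ${\cal E}/\bar{\cal E}\to1$ in probability. For these colliders, the insensitivity to the high-energy cross section suggested in ref. [2] thus follows from the photon spectrum, eq. (30) and kinematics.

Finally, the ideal $\gamma\gamma$ collider of ref. [2] has a fixed number of photons per beam electron. Its hadronic cross section is therefore at most $C\max_W\sigma_{\gamma\gamma}=O(s^{\epsilon/2})$. In cases A and B the $e^+e^-$ collider eventually has the larger background at equal $\hat{\cal L}$, which reverses the ordering found at 500 GeV.

## 5. Summary and Conclusions

We have solved the beamstrahlung shower equations at $\Upsilon=\infty$, with pair creation to all generations, in eq. (14). The error at finite $\Upsilon$ is bounded in eq. (21). For any depth $N>0$, a fraction $D(N)>0$ of the beam energy flows to soft particles and produces the spectrum (22).

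This leads to the law (27) for the hadronic background. Keeping $N_\gamma$ fixed preserves the hard luminosity spectrum, but the number of central hadronic events per unit luminosity still grows like $s^{2/3}$ when $\Upsilon/\sqrt s\to\infty$. The coefficient is governed by $\gamma\gamma$ collisions of moderate energy, where the cross section can be measured.

These results are exact statements about the model of sec. 2. That model neglects polarization, the variation of the field across the bunch, the deflection of the particles, and the screening of the field by the pairs. The last two effects are largest for soft particles and may cut off the growth in a real machine. The lowest-order rates (3) themselves become uncertain once $\alpha\Upsilon^{2/3}\gtrsim1$.

Eq. (27) is also asymptotic, and we have not bounded how fast the limit $x\to0$ is approached. Present 10 TeV designs have $N_\gamma=1.5$–$5.7$ [7], well below $\langle T\rangle$, so photons of the first generations may still dominate there. For these designs eqs. (14) and (21) are the relevant results, and event rates will continue to require simulation. The estimates of ref. [2] for colliders with $\Upsilon<1$ are not affected.

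## References

[1] T. Barklow et al., arXiv:2305.00573.

[2] M. Drees and R.M. Godbole, DESY 92-044, hep-ph/9203219; see also Phys. Rev. Lett. 67 (1991) 1189.

[3] P. Chen, Phys. Rev. D46 (1992) 1186; K. Yokoya and P. Chen, Lect. Notes Phys. 400 (1992) 415.

[4] P. Chen, T.L. Barklow and M.E. Peskin, Phys. Rev. D49 (1994) 3209, hep-ph/9305247.

[5] J.R. Forshaw and J.K. Storrow, Phys. Lett. B278 (1992) 193; A. Corsetti, R.M. Godbole and G. Pancheri, hep-ph/9807236.

[6] D. Schulte, Ph.D. thesis, Hamburg (1996); A. Formenti et al., arXiv:2610.17557.

[7] D. He, A. Formenti, S. Gessner and M. Peskin, arXiv:2511.20912.

[8] P. Chen and V.I. Telnov, Phys. Rev. Lett. 63 (1989) 1796.

[9] A.I. Akhiezer, N.P. Merenkov and A.P. Rekalo, J. Phys. G20 (1994) 1499.

[10] V. Anguelov and H. Vankov, J. Phys. G25 (1999) 1755, astro-ph/0001221.

[11] M. Pouyez, T. Grismayer, M. Grech and C. Riconda, arXiv:2411.03377.

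[12] S.Z. Belen'kii and I.P. Ivanenko, Sov. Phys. Usp. 2 (1960) 912.

[13] J. Bertoin, *Random Fragmentation and Coagulation Processes* (Cambridge University Press, 2006); B. Haas, Stoch. Proc. Appl. 106 (2003) 245; Ann. Inst. H. Poincaré Probab. Statist. 40 (2004) 411.

[14] R. Stephenson, arXiv:1706.03495.

[15] J.-P. Blaizot, E. Iancu and Y. Mehtar-Tani, Phys. Rev. Lett. 111 (2013) 052001.

[16] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), ch. XI.

**Table 1:** Asymptotic energy dependence of the central hadronic background from two beamstrahlung photons, for the three cases of sec. 4. Here $\sigma_{\max}$ is the maximum of $\sigma_{\gamma\gamma}$ for $W_0\le W\le\sqrt s$.

| Case | $\Upsilon$ | $N$ | $\hat{\cal L}$ | $\sigma$ | Events per crossing |
|---|---|---|---|---|---|
| A | $s^{3/4}$ | constant | $s^{1/2}$ | $s^{2/3}$ | $s^{7/6}$ |
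| B | $s$ | $s^{1/6}$ | $s$ | $s^{1/3}$ | $s^{4/3}$ |
| C | $s^{1/2}$ | $s^{-1/6}$ | constant | $O(s^{-1/3}\sigma_{\max})$ | $O(s^{-1/3}\sigma_{\max})$ |
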